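\documentclass[12pt]{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\conv}{conv}

\title{On weak $\eps$-nets and random Radon partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Moran and Yehudayoff that a separable
convexity space has small weak nets exactly when its Radon number is small.
The upper bound comes from counting, in two ways, the partitions of a random
sample into two parts with disjoint convex hulls.
This count removes the need for the packing lemma, the $\eps$-net theorem
or a fractional Helly theorem, on which earlier proofs rest.
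The lower bound is read off from the Borsuk--Ulam theorem, following the known
proofs of Kneser's conjecture.
\end{abstract}

\section{Introduction}

Since the work of Haussler and Welzl~\cite{HW}, $\eps$-nets have been a standard
way to replace a distribution by a few points that meet all of its heavy sets.
Given a family $C\subseteq 2^X$ and a distribution $\mu$ on $X$, a
\emph{weak $\eps$-net} is a set $S\subseteq X$ that meets every $c\in C$ with
$\mu(c)\geq\eps$. The net is \emph{strong} if it lies in the support of $\mu$.
The family \emph{has weak $\eps$-nets of size $\beta$} if every $\mu$ admits one
with at most $\beta$ points.

Leaving the support can help a great deal. Let $C$ consist of the subtrees of a
star with $m$ leaves, let $\mu$ be uniform on the leaves, and let $1/m<\eps\le1$.
A strong net needs more than $(1-\eps)m$ leaves, while the center of the star
is a weak net on its own.

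Moran and Yehudayoff~\cite{MY} proved that in separable convexity spaces the
size of weak nets is governed by the Radon number.
The purpose of this note is to prove their theorem with as little machinery as
possible.

\subsubsection*{Weak nets}

Alon, B\'ar\'any, F\"uredi and Kleitman~\cite{ABFK} built weak nets for convex
sets in Euclidean space by a greedy procedure. Its input is a
\emph{selection lemma}, which supplies a point that lies in the convex hull of a
random sample with good probability.

Several proofs are known in the abstract setting.
The original one~\cite{MY} is a recursion on $\eps$ that invokes Haussler's
packing lemma~\cite{Haussler} at every level.
Holmsen and Lee~\cite{HL} dispensed with separability by proving a fractional
Helly theorem, at the price of a much worse dependence on the Radon number $r$.
Keller and Smorodinsky~\cite{KS} combined a colorful Tverberg theorem with a
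fractional Helly theorem, and obtained nets of size $O_r(\eps^{-O(r^3)})$ under
an additional separation axiom.

The work closest to this note is that of Cho, Holmsen, Jung and Liu~\cite{CHJL},
who obtained nets of size $2(e/\eps)^{a}$ with $a=O(r^2\log r)$.
They take a centerpoint, show that it lies in the hull of a random sample, and
apply the greedy procedure. The middle step rests on the sample being a strong
net for the half-spaces, which is the $\eps$-net theorem of~\cite{HW}.
We keep their three-step outline, and replace the deep step in it by a direct
count.

\subsubsection*{Convexity spaces}

A \emph{convexity space} $(X,C)$ consists of a nonempty set $X$ and a family
$C\subseteq 2^X$ of \emph{convex sets} that contains $\emptyset$ and $X$ and is
closed under intersections. We write $\conv(Y)$ for the smallest convex set
containing $Y$. For indexed points $y_i$ and a set of indices $I$, we abbreviate
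$\conv(\{y_i:i\in I\})$ to $\conv(y_I)$.

A set $b$ is a \emph{half-space} if both $b$ and $X\setminus b$ are convex.
The space is \emph{separable} if, whenever a convex set misses a point $x$, some
half-space containing that set also misses $x$.

A set $Y\subseteq X$ is \emph{Radon-shattered} if the two parts of every
partition of $Y$ have disjoint hulls. The \emph{Radon number} is the least
integer that is not the size of a Radon-shattered set.

\subsubsection*{Main results}

We prove the following theorem, in which $r$ is a positive integer.

\begin{theorem}[Moran and Yehudayoff~\cite{MY}]\label{thm:main}
For a finite separable convexity space $(X,C)$ the following hold.
\begin{enumerate}
\item If its Radon number is at most $r$, then for all $\eps>0$ it has weak
$\eps$-nets of size at most $(120r^2/\eps)^{4r^2\ln(1/\eps)}$.
\item If its Radon number exceeds $r$, then for some distribution on $X$ all
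weak $\frac14$-nets have at least $r/2$ points.
\end{enumerate}
\end{theorem}

The proof of item~1 is self-contained. Its only ingredient from VC theory is
the Sauer--Shelah--Perles lemma, whose few-line proof is included.
The proof of item~2 quotes only the Borsuk--Ulam theorem.

\subsubsection*{Organization}

Sections~\ref{sec:UBintro} and~\ref{sec:LBintro} state the two bounds in the
form in which we prove them, and Sections~\ref{sec:UB} and~\ref{sec:LB} contain
the proofs. Section~\ref{sec:ext} applies the same count to strong nets, and
Section~\ref{sec:future} lists some questions.

\subsection{Upper bound}\label{sec:UBintro}

\begin{theorem}\label{thm:UB}
Let $(X,C)$ be a finite separable convexity space with Radon number at most $r$,
and let $n=\lfloor 2r^2\ln(2r)\rfloor$. For every $0<\eps\leq1$, the space has
weak $\eps$-nets of size at most $2\eps^{-n}-1$.
\end{theorem}

This implies item~1 of Theorem~\ref{thm:main}. For $\eps>1$ the empty set is a
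net, and for $\eps\le 1$ the inequality $2t-1\leq t^2$ gives
\[
2\eps^{-n}-1\;\leq\;\eps^{-2n}\;\leq\;(2r)^{4r^2\ln(1/\eps)}
\;\leq\;(120r^2/\eps)^{4r^2\ln(1/\eps)}.
\]
The order of the exponent $n$ is the same as in~\cite{CHJL}.

\subsubsection*{Outline of construction}

Let $x$ be a centerpoint, and let $q$ be the probability that the hull of $n$
random points misses $x$. Count the partitions of the sample into two parts with
disjoint hulls. The Radon number allows only polynomially many of them, as a
function of $n$. On the other hand, if the hull of one part misses $x$, then a
heavy half-space avoids that part, and the other part has a fair chance of
landing entirely in this half-space. So the expected count is at least $q$ times
an exponential in $n$. Hence $q$ is small, and the greedy procedure does the
rest.

The new step is this lower bound on the expected count. It is a relative of
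double sampling~\cite{VC,HW}, but it needs no ghost sample, no symmetrization
and no concentration inequality. Bounding numbers of partitions by the
Sauer--Shelah--Perles lemma is a known idea; it is used for Tverberg-type
theorems in~\cite{AS,KS}.

\subsection{Lower bound}\label{sec:LBintro}

Item~2 of Theorem~\ref{thm:main} is the case $\eps=1/4$ of the next statement,
which needs neither separability nor finiteness.

\begin{theorem}\label{thm:LB}
Let $\mu$ be uniform on a Radon-shattered set of size $r\geq1$ in a convexity
space, and let $0<\eps\leq1$. Every weak $\eps$-net over $\mu$ has more than
$(1-2\eps)r$ points.
\end{theorem}

In~\cite{MY} this bound is reduced to Lov\'asz's theorem on Kneser
graphs~\cite{Lovasz}. We skip the graphs, and apply the argument of
B\'ar\'any~\cite{Barany} and Greene~\cite{Greene} for Lov\'asz's theorem
directly to the net. No new idea is claimed for this half.

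\section{Proof of upper bound}\label{sec:UB}

Let $(X,C)$, $r$ and $n$ be as in Theorem~\ref{thm:UB}, and put $d=r-1$.
Singletons are Radon-shattered, so $d\geq1$.
We use the Radon number only in the following form.
\begin{itemize}
\item[(R)] For any points $(y_j)_{j\in J}$ with $|J|>d$, there is a partition
$J=J_1\cup J_2$ with $\conv(y_{J_1})\cap\conv(y_{J_2})\neq\emptyset$.
\end{itemize}
Indeed, if two of the points coincide, put them in different parts. Otherwise
some subset of the points is not Radon-shattered, and we extend its partition
arbitrarily.

We need two classical facts. A family $F\subseteq2^{[n]}$ \emph{shatters}
$J\subseteq[n]$ if every subset of $J$ equals $I\cap J$ for some $I\in F$.
The first fact is proved in Appendix~\ref{ap:Sauer}.

\begin{lemma}[Sauer--Shelah--Perles~\cite{Sauer,Shelah}]\label{lem:Sauer}
If $F\subseteq 2^{[n]}$ shatters no set of more than $d$ elements, then
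$|F|\leq\sum_{i\leq d}\binom ni$.
\end{lemma}

The second is the existence of centerpoints, which we prove by Levi's
argument~\cite{Levi}; it is also the starting point of~\cite{MY,CHJL}.

\begin{lemma}\label{lem:center}
For every distribution $\nu$ on $X$, some point $x$ belongs to all convex sets
$c$ with $\nu(c)>1-1/d$.
\end{lemma}

\begin{proof}
If not, let $c_1,\ldots,c_m$ be a minimal family of such sets with empty
intersection. By the union bound, $m>d$. By minimality, there are points
$y_j\in\bigcap_{i\neq j}c_i$. By~(R), there are a partition $[m]=J_1\cup J_2$
and a point $z\in\conv(y_{J_1})\cap\conv(y_{J_2})$. Each $c_i$ contains the hull
of the part to which $i$ does not belong. So $z$ lies in every $c_i$, a
contradiction.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:select}
Let $\nu$ and $x$ be as in Lemma~\ref{lem:center}, and let $y_1,\ldots,y_n$ be
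independent samples from $\nu$. Then $x\in\conv(y_{[n]})$ with probability at
least $1/2$.
\end{lemma}

\begin{proof}
Let $q=\Pr[x\notin\conv(y_{[n]})]$. Call $I\subseteq[n]$ \emph{split} if
\[
\conv(y_I)\cap\conv(y_{[n]\setminus I})=\emptyset .
\]

\noindent\underline{Few sets are split:}
If $|J|>d$ and $J=J_1\cup J_2$ is as in~(R), then no split set $I$ satisfies
$I\cap J=J_1$. So the split sets do not shatter $J$. By Lemma~\ref{lem:Sauer},
their number is always at most $\sum_{i\leq d}\binom ni$.

\medskip
\noindent\underline{Each $I$ is split with probability at least $qd^{-|I|}$:}
First reveal the points $y_j$ with $j\notin I$. With probability at least $q$,
their hull misses $x$. In that case, fix a half-space $b$ that contains these
points and misses $x$. By the choice of $x$, we have $\nu(X\setminus b)\geq1/d$.
Now reveal the points $y_i$ with $i\in I$. With conditional probability at least
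$d^{-|I|}$, they all fall in $X\setminus b$. Then $I$ is split, because $b$ and
$X\setminus b$ are convex.

\medskip
Summing over all $I\subseteq[n]$ and comparing the two estimates, we get
\[
q\Bigl(1+\frac1d\Bigr)^n\;\leq\;\sum_{i\leq d}\binom ni
\;\leq\;\sum_{i=0}^n\binom ni(2d)^{d-i}
\;=\;(2d)^d\Bigl(1+\frac1{2d}\Bigr)^n .
\]
Since $d=r-1$ and $n>2r^2\ln(2r)-1$, it follows that
\[
q\;\leq\;(2d)^d\Bigl(1-\frac1{2r}\Bigr)^n
\;\leq\;(2r)^{r-1}e^{-n/(2r)}\;\leq\;\frac{e^{1/(2r)}}{2r}\;<\;\frac12 .
\qedhere
\]
\end{proof}

It remains to run the greedy procedure of~\cite{ABFK}.

\begin{proof}[Proof of Theorem~\ref{thm:UB}]
Fix $\mu$, and let $y_1,\ldots,y_n$ be independent samples from $\mu$.
For $S\subseteq X$, let $p(S)$ be the probability that $\conv(y_{[n]})$ meets
$S$.

Suppose that $S$ is not a weak $\eps$-net, so that it misses a convex set $c$
with $\mu(c)\geq\eps$. Let $E$ be the event that all the samples lie in $c$.
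Then $\Pr[E]\geq\eps^n$, and on $E$ the hull of the samples misses $S$.
Given $E$, the samples are independent with distribution $\nu=\mu(\cdot\mid c)$.
So the point $x$ that Lemma~\ref{lem:select} provides for $\nu$ lies in their
hull with conditional probability at least $1/2$. Therefore
\[
p(S)\leq1-\eps^n
\qquad\text{and}\qquad
p(S\cup\{x\})\geq p(S)+\eps^n/2 .
\]
Start from $S=\emptyset$, and add such points for as long as $S$ is not a net.
Just before the $k$-th point is added, we have
$(k-1)\eps^n/2\leq p(S)\leq1-\eps^n$. So the process stops after at most
$2\eps^{-n}-1$ steps.
\end{proof}

\section{Proof of lower bound}\label{sec:LB}

Let $\mathbb S^s$ denote the unit sphere in $\R^{s+1}$.

\begin{theorem}[Borsuk--Ulam~\cite{Borsuk}]
For every $s\geq1$ and every continuous map $g:\mathbb S^s\to\R^s$, there is
$u\in\mathbb S^s$ with $g(u)=g(-u)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:LB}]
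Let $\{y_1,\ldots,y_r\}$ be the Radon-shattered set, and let $S$ be a weak
$\eps$-net, which we may assume is finite. It meets $X$, so $s=|S|\geq1$.
For $u\in\mathbb S^s$, put
\[
f_u(t)=u_0+u_1t+\cdots+u_st^s,\qquad P(u)=\{i\in[r]:f_u(i)>0\}.
\]
The sets $P(u)$ and $P(-u)$ are disjoint, and so the hulls $\conv(y_{P(u)})$ and
$\conv(y_{P(-u)})$ are disjoint. For $x\in S$, the function
\[
g_x(u)=\sum_{I\subseteq[r]\,:\,x\in\conv(y_I)}\ \prod_{i\in I}\max\{f_u(i),0\}
\]
is continuous and nonnegative. It is positive exactly when
$x\in\conv(y_{P(u)})$. In particular, $g_x(u)$ and $g_x(-u)$ are never both
positive.

By the Borsuk--Ulam theorem, some $u$ satisfies $g_x(u)=g_x(-u)$ for all
$x\in S$. All these values must then be zero, so both hulls miss $S$.
As $S$ is a net, each of $P(u)$ and $P(-u)$ has fewer than $\eps r$ elements.
The nonzero polynomial $f_u$ has at most $s$ roots, and hence
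\[
r-s\;\leq\;|P(u)|+|P(-u)|\;<\;2\eps r . \qedhere
\]
\end{proof}

\section{An extension}\label{sec:ext}

The count in Lemma~\ref{lem:select} also gives a short proof of the $\eps$-net
theorem. Let $X$ be finite, let $B\subseteq2^X$ shatter no set of more than $v$
points, and let $y_1,\ldots,y_n$ be independent samples from $\mu$, where $n$ is
now arbitrary. Let $q$ be the probability that they all avoid some $b\in B$ with
$\mu(b)\geq\eps$. Then
\[
q\;\leq\;(1+\eps)^{-n}\sum_{i\leq v}\binom ni .
\]
To see this, count the sets $I\subseteq[n]$ of the form $\{i:y_i\in b\}$ with
$b\in B$. By Lemma~\ref{lem:Sauer}, there are at most $\sum_{i\leq v}\binom ni$
of them. Revealing the points outside $I$ first shows that each fixed $I$ has
this form with probability at least $q\eps^{|I|}$. Now sum over $I$.

\section{Future research}\label{sec:future}

Separability entered the proof once, to place a heavy convex set opposite a hull
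that misses $x$. Can this step be replaced, so as to obtain an exponent
polynomial in $r$ for all finite convexity spaces?

The exponent $r^2\log r$ contains one factor of $r$ from the centerpoint and one
from the number of split sets. We do not know whether both are needed.

Finally, the lower bound still uses topology. An elementary argument of Alon,
presented in~\cite{MY}, gives a linear bound with the constant $1/10$ in place of
$1/2$. It would be pleasant to reach $r/2$ by counting alone.

\appendix

\section{The Sauer--Shelah--Perles lemma}\label{ap:Sauer}

\begin{proof}[Proof of Lemma~\ref{lem:Sauer} (for completeness)]
It suffices to prove Pajor's form of the lemma~\cite{Pajor}: every family $F$
shatters at least $|F|$ sets. We use induction on $|F|$, the case $|F|\leq1$
being clear. Choose an element $i$ that lies in some but not all members of $F$.
Let $F_1$ consist of the members that contain $i$, and $F_0$ of the others.
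No set shattered by $F_0$ or by $F_1$ contains $i$. Every such set $J$ is
shattered by $F$, and if both $F_0$ and $F_1$ shatter $J$, then $F$ also shatters
$J\cup\{i\}$. So, by induction, $F$ shatters at least $|F_0|+|F_1|=|F|$ sets.
\end{proof}

\end{document}
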